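# Yaglom limits from every state, and their domains of attraction, under one Holley condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Rolla proved that two local monotonicity conditions give a Yaglom limit for an absorbed chain started at the least state. We show that their bridge condition, without the second condition, gives the strong ratio limit property and a dichotomy. Either the conditioned chain escapes to infinity from every state, or it converges from every state to the unique minimal quasi-stationary distribution (qsd). We characterize the domain of attraction of this qsd. For lazy chains on $\mathbb N$, with possibly unbounded jumps, we classify all qsds and, under asymptotic remoteness, determine all their domains of attraction. This settles the domain of attraction problem for birth–death processes with asymptotically constant rates, which Pollett recently listed as open even for constant rates. An example shows that the bridge condition cannot be dropped.

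## 1. Setting and previous results

Let $K$ be a substochastic matrix on a countable set $S$, and let $\tau$ be the absorption time of the corresponding chain $(X_n)$. Unless stated otherwise, $K$ is irreducible: for all $x,y$ there is $n\ge1$ with $K^n(x,y)>0$.

Fix a state $1\in S$. For a probability $\mu$ on $S$ put
$$s_n(\mu)=P_\mu(\tau>n),\qquad \mu T_n=\frac{\mu K^n}{s_n(\mu)},\qquad u_n=K^n(1,1),$$
$$\rho=\limsup_n u_n^{1/n},\qquad \theta=\limsup_n P_1(\tau>n)^{1/n}\ \ge\rho .$$
Neither $\rho$ nor $\theta$ depends on the choice of the state $1$. We write $|\cdot|$ for the $\ell^1$ norm, and convergence of probabilities is in this norm.

A nonzero $\nu:S\to[0,\infty)$ is *$a$-invariant* if $\nu K=a\nu$. It is then strictly positive. A *qsd with eigenvalue $a$* is an $a$-invariant probability. A qsd is *minimal* if it has the smallest eigenvalue, or equivalently the smallest mean absorption time. If $\mu T_n\to\nu$, then $\nu$ is a qsd, and its eigenvalue is
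$$a=\nu(K\mathbf 1)=\lim_n s_{n+1}(\mu)/s_n(\mu).\tag{1}$$

### The Ferrari–Rolla theorem

Suppose $S$ is partially ordered with least element $1$, and write $\preceq$ for the stochastic order. Consider three conditions.

* **(B)** The law $K(x,\cdot)K(\cdot,z)/K^2(x,z)$ is stochastically nondecreasing in $(x,z)$, on the set where $K^2(x,z)>0$.
* **(C)** The law $\delta_xT_1$ is stochastically nondecreasing in $x$.
* **(I)** For each $n$, the positive-probability paths of length $n$ in $S$ starting at $1$ are connected under changes of one coordinate.

**Theorem** (Ferrari–Rolla [FR, Theorem 1]). *Under (B), (C) and (I), one has $\delta_1T_n\preceq\delta_1T_{n+1}$ and $\delta_1T_n\preceq\mu T_n$ for all $\mu$. If a qsd exists, then $\delta_1T_n$ converges to the stochastically smallest qsd.*

They obtain convergence from other states only for birth–death chains. They obtain minimality in the sense of absorption time under an additional monotonicity assumption on the killing.

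Irreducibility is not assumed in [FR], but the last assertion needs some such assumption. Take $S=\mathbb N\cup\{\omega\}$ with $\omega$ on top, and $K(x,x+1)=K(\omega,\omega)=1/2$. Then (B), (C) and (I) hold and $\delta_\omega$ is a qsd, but $\delta_1T_n=\delta_{n+1}$.

### Other results

*Convergence from fixed states.* For aperiodic $R$-positive chains with a summable left eigenvector, see [SV]; general criteria for exponential convergence are in [CV]. Kesten [Ke] dispenses with $R$-positivity for chains on $\mathbb N$ with bounded jumps that are uniformly irreducible and aperiodic. He proves uniqueness of $a$-invariant measures, the strong ratio limit property and, under further conditions, a Yaglom limit. In general the limit may fail to exist [Ke] or may depend on the starting state [FM].

*The set of qsds.* For birth–death processes it was described in [Ca, vD]. Existence under asymptotic remoteness is due to [FKMP], and [BJ] gives a Martin boundary representation. Chains on $\mathbb N$ with finitely many jump sizes are studied in [WXH].

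*Domains of attraction.* There are results for branching processes [RV], Brownian motion with drift [MPS], and birth–death processes that are $R$-positive [Vi]. For diffusions, Yamato [Ya] reduces the problem to the tail of $\tau$. For the constant-rate random walk, Pollett [Po] gives sufficient conditions. He leaves open the critical regime, a necessary and sufficient condition, and the extension to asymptotically constant rates.

## 2. New results

Our basic hypothesis involves no order.

* **(P)** $K(1,1)>0$, and for all $x,y\in S$ and $m,n\ge0$,
$$\frac{K^{m+n}(x,y)}{u_{m+n}}\ \ge\ \frac{K^m(x,1)}{u_m}\,\frac{K^n(1,y)}{u_n}.$$

It says that, among bridges of a given length, the bridge from $1$ to $1$ is the most likely to be at $1$ at any given time.

**Theorem 1.** *Conditions (B), (I) and $K(1,1)>0$ imply (P). Under (P) the following hold.*

**(a)** *There are positive $h,g$ with $h(1)=g(1)=1$, $Kh=\rho h$ and $gK=\rho g$, such that*
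$$\frac{u_{n+1}}{u_n}\uparrow\rho,\qquad \frac{K^n(x,y)}{u_n}\to h(x)g(y)\quad\text{for all }x,y.$$
*Every $\rho$-invariant measure is a multiple of $g$, and there is no $a$-invariant measure with $a<\rho$.*

**(b)** *We have $\delta_1T_n(1)\downarrow1/|g|$. If $|g|=\infty$, then $\delta_xT_n(y)\to0$ for all $x,y$. If $|g|<\infty$, then $\nu_*=g/|g|$ is the unique minimal qsd, and*
$$\delta_xT_n\to\nu_*\qquad\text{for every }x\in S.$$

**(c)** *Suppose a qsd exists. Then $|g|<\infty$ if (B), (C) and (I) hold. The same is true if $K\mathbf 1(x)\to\sup K\mathbf 1$ as $x$ leaves finite sets.*

Condition (C) implies $K(1,1)>0$, because $\delta_1T_1(1)\ge\delta_xT_1(1)>0$ for some $x$. So for every irreducible chain covered by the Ferrari–Rolla theorem, their limit is reached from every state and is minimal in absorption time, whatever the killing.

For general initial laws we use two more conditions.

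* **(V)** There are $\beta>\theta$ and a finite set $F$ with $K\mathbf 1(x)\ge\beta$ for $x\notin F$.
* **(L)** The chain is lazy: $\inf_xK(x,x)>0$.

For example, (V) holds if $\tau$ has an exponential moment and the killing probability vanishes at infinity.

**Theorem 2.** *Assume (P), and let $\mu$ be any probability on $S$.*

**(a)** *If $|g|<\infty$, then $\mu T_n\to\nu_*$ if and only if $(\mu T_n)$ is tight and $s_{n+1}(\mu)/s_n(\mu)\to\rho$.*

**(b)** *Under (V) we have $|g|<\infty$, and tightness can be omitted in (a). Moreover, $\mu(h)<\infty$ implies $\mu T_n\to\nu_*$.*

**(c)** *Under (V) and (L), $\mu T_n\to\nu_*$ if and only if $\limsup_n s_n(\mu)^{1/n}\le\rho$.*

On $\mathbb N$ we can treat all qsds at once. Recall the asymptotic remoteness condition of [FKMP]:

* **(R)** $P_x(\tau>k)\to1$ as $x\to\infty$, for every $k$.

**Theorem 3.** *Let $S=\mathbb N$ with its usual order. Assume (B), (L), and $K(x,y)>0$ whenever $|x-y|=1$. Then (P) holds, and:*

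**(a)** *For each $a$ there is at most one $a$-invariant measure, up to scaling. The set $A$ of eigenvalues of qsds is empty or is an interval with minimum $\rho$. Write $\nu_a$ for the qsd with eigenvalue $a\in A$. If $a<a'$, then $\nu_{a'}(x)/\nu_a(x)$ is nondecreasing in $x$. In particular, if any qsd exists, then $\delta_xT_n$ converges for every $x$ to $\nu_\rho$, the smallest qsd in the likelihood ratio order.*

**(b)** *If also (R) holds and $\theta<1$, then $A=[\rho,1)$. For every probability $\mu$ and every $a\in A$,*
$$\mu T_n\to\nu_a\quad\Longleftrightarrow\quad P_\mu(\tau>n)^{1/n}\to a.$$

Theorem 3 assumes neither (C) nor (I), no bound on the jumps, and no uniform lower bound on off-diagonal entries.

Finally, consider a continuous-time birth–death process on $\mathbb N$, absorbed at $0$, with positive birth and death rates $b_x\to b$ and $d_x\to d$, where $d>b>0$. Put
$$r_0=\sqrt{b/d},\qquad \Lambda(r)=b+d-dr-b/r.$$
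The function $\Lambda$ decreases strictly on $[r_0,1]$, and $\Lambda(1)=0$. We will see that $\lambda_*=-\lim t^{-1}\log P_1(\tau>t)$ exists and lies in $(0,\Lambda(r_0)]$. Define $r_*\in[r_0,1)$ by $\Lambda(r_*)=\lambda_*$. The qsds are $\nu^{(r)}$, $r\in[r_*,1)$, where $\nu^{(r)}$ has absorption rate $\Lambda(r)$.

**Theorem 4.** *Let $\mu$ be any initial law and $G(x)=\mu[x,\infty)$. The law of $X_t$ given $\tau>t$ converges*

* *to $\nu^{(r_*)}$ if and only if $\limsup_xG(x)^{1/x}\le r_*$;*
* *to $\nu^{(r)}$, for $r_*<r<1$, if and only if $G(x)^{1/x}\to r$.*

*In all other cases it does not converge to a probability.*

For constant rates it is classical that $r_*=r_0$. Theorem 4 therefore answers the three questions of [Po] listed above.

## 3. Comparison of bridges

When $K^n(x,z)>0$, let $B_n(x,z)$ be the law of $(X_0,\dots,X_n)$ given $X_0=x$ and $X_n=z$. We identify $B_2(x,z)$ with the law of its middle point, which is the law in (B). Paths are ordered coordinatewise. "Connected" refers to changes of one coordinate.

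The first lemma is Holley's argument [Ho], as used in [GHM, FR].

**Lemma 5.** *Assume (B). Suppose the support of $B_n(x,z)$ is connected and contains a path $\gamma$ lying below every path in the support of $B_n(x',z')$. Then $B_n(x,z)\preceq B_n(x',z')$.*

*Proof.* We may assume $n\ge2$. Start with $\eta=\gamma$ and with $\eta'$ distributed as $B_n(x',z')$. Repeatedly choose a uniform interior index $k$. Resample $\eta_k$ from $B_2(\eta_{k-1},\eta_{k+1})$ and $\eta'_k$ from $B_2(\eta'_{k-1},\eta'_{k+1})$. By (B) and Strassen's theorem, this can be done preserving $\eta\le\eta'$.

The chain $\eta'$ is stationary. The chain $\eta$ is irreducible and aperiodic with stationary law $B_n(x,z)$, so it converges to that law. ∎

**Lemma 6.** *Conditions (B), (I) and $K(1,1)>0$ imply (P).*

*Proof.* Condition (I) concerns paths with a free endpoint, so we first show that the support of $B_n(1,1)$ is connected. Let $\gamma$ belong to it. By (I) there are positive-probability paths $\gamma=\eta^0,\dots,\eta^l=(1,\dots,1)$ starting at $1$, with consecutive paths differing in one coordinate.

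We construct $\gamma^i\le\eta^i$ in the support of $B_n(1,1)$, starting from $\gamma^0=\gamma$. If the move from $\eta^i$ to $\eta^{i+1}$ changes coordinate $n$, put $\gamma^{i+1}=\gamma^i$. If it changes an interior coordinate $k$, then by (B) the law $B_2(\gamma^i_{k-1},\gamma^i_{k+1})$ charges some $w\le\eta^{i+1}_k$. Replace $\gamma^i_k$ by $w$. At the end $\gamma^l=(1,\dots,1)$, which proves connectedness.

Lemma 5, applied with the constant path, gives $B_{m+n}(1,1)\preceq B_{m+n}(x,y)$ whenever the latter is defined. The event $\{X_m=1\}$ is decreasing, so
$$\frac{K^m(x,1)K^n(1,y)}{K^{m+n}(x,y)}\le\frac{u_mu_n}{u_{m+n}}.$$
If $K^{m+n}(x,y)=0$, both sides of (P) vanish. ∎

**Lemma 7.** *Let $S=\mathbb N$. Assume (B), and $K(x,y)>0$ for $|x-y|\le1$. If $x\le x'$ and $z\le z'$, then $B_n(x,z)\preceq B_n(x',z')$ whenever both are defined. In particular (P) holds.*

*Proof.* Write $x\to y$ if $K(x,y)>0$. Put
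$$\ell(x)=\min\{y:x\to y\},\qquad \ell^*(z)=\min\{y:y\to z\}.$$
For $x\ge2$, both $\ell(x)$ and $\ell^*(x)$ are smaller than $x$. The two hypotheses of the lemma are invariant under transposing $K$, which exchanges $\ell$ and $\ell^*$.

If $x+1\to y$, then $B_2(x,y)$ is defined and $B_2(x+1,y)$ charges $y$. By (B), $x\to y'$ for some $y'\le y$. Hence $\ell$ is nondecreasing, and so is $\ell^*$. Likewise, if $v\to z$, comparing $B_2(v,z)$ with $B_2(v+1,z)$ shows that $v+1\to z'$ for some $z'\ge z$. By iteration,
$$v\to z,\quad v\le w\quad\Longrightarrow\quad w\to z'\text{ for some }z'\ge z.\tag{2}$$

We claim that, if $B_2(x,z)$ is defined, the least point of its support is $w=\max(\ell(x),\ell^*(z))$. No smaller point is possible. By transposition we may suppose $w=\ell(x)$. By (2), $w\to z'$ for some $z'\ge z$, so $B_2(x,z')$ charges $w$. By (B), $B_2(x,z)$ charges a point $\le w$. This proves the claim.

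Consequently any positive-probability path can be lowered, one interior coordinate at a time, to a *stable* path, meaning one with
$$\gamma_k=\max(\ell(\gamma_{k-1}),\ell^*(\gamma_{k+1})),\qquad 0<k<n.$$

Let $\gamma,\gamma'$ be stable with $\gamma_0\le\gamma'_0$ and $\gamma_n\le\gamma'_n$. We show that $\gamma\le\gamma'$. Otherwise choose, among the indices with $\gamma_k>\gamma'_k$, one that maximizes $\gamma_k$. It is interior. Suppose $\gamma_k=\ell(\gamma_{k-1})$, the other case being symmetric. Since $\gamma'_k\ge\ell(\gamma'_{k-1})$, we get $\gamma_{k-1}>\gamma'_{k-1}\ge1$. Then $\gamma_{k-1}>\ell(\gamma_{k-1})=\gamma_k$, contradicting the choice of $k$.

So each bridge has exactly one stable path. Its support is therefore connected, with that path as least element, and the least elements are ordered. Apply Lemma 5. Condition (P) follows as in Lemma 6. ∎

## 4. Proof of Theorem 1(a) and (b)

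We use the following form of Scheffé's lemma.

**(S)** *Let $w,f_n,f\ge0$ on a countable set. If $\liminf f_n\ge f$ pointwise and $\sum wf_n\to\sum wf<\infty$, then $\sum w|f_n-f|\to0$.*

Indeed $|f_n-f|=f_n-f+2(f-f_n)^+$, and dominated convergence applies to the last term.

Put $g_n(y)=K^n(1,y)/u_n$ and $h_n(x)=K^n(x,1)/u_n$. Taking $x=1$ or $y=1$ in (P) shows that $g_n$ and $h_n$ are nondecreasing in $n$. Call their limits $g$ and $h$.

The ratio $u_{n+1}/u_n=(g_nK)(1)$ is nondecreasing, so its limit is $\rho$. Monotone convergence in
$$g_nK^k=\frac{u_{n+k}}{u_n}\,g_{n+k}$$
gives $gK^k=\rho^kg$. In particular $g(y)K^k(y,1)\le\rho^k$. By irreducibility, $g$ is finite and positive. In the same way $h$ is finite and positive, and $K^kh=\rho^kh$.

Letting both times tend to infinity in (P) gives
$$\liminf_n K^n(x,y)/u_n\ge h(x)g(y).\tag{3}$$
On the other hand, for fixed $k$ and $y$,
$$\sum_xK^k(1,x)\frac{K^n(x,y)}{u_n}=\frac{u_{n+k}}{u_n}g_{n+k}(y)\ \longrightarrow\ \rho^kg(y)=\sum_xK^k(1,x)h(x)g(y).\tag{4}$$
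Every $x$ has $K^k(1,x)>0$ for some $k$. So (S) gives the ratio limit in (a).

If $\nu$ is $a$-invariant, then $a^n\nu(1)\ge\nu(1)u_n$, so $a\ge\rho$. If $a=\rho$, summing (P) against $\nu(x)$ gives
$$\nu(y)\ge\rho^{-n}\frac{u_{m+n}}{u_m}\,\nu(1)g_n(y).$$
Let $m\to\infty$ and then $n\to\infty$. The difference $\eta=\nu-\nu(1)g$ is thus nonnegative. It satisfies $\eta K=\rho\eta$ and vanishes at $1$, so it is zero. This proves (a).

For (b), note that $\delta_1T_n(1)=1/|g_n|\downarrow1/|g|$. If $|g|=\infty$, then (3) and Fatou's lemma give $P_x(\tau>n)/u_n\to\infty$. With (a), this yields $\delta_xT_n(y)\to0$.

If $|g|<\infty$, the convergence (4) remains true after summing over $y$, by monotone convergence. Apply (S) on $S\times S$ to get
$$\big|K^n(x,\cdot)/u_n-h(x)g\big|\to0\qquad\text{for every }x.\tag{5}$$
Normalizing gives $\delta_xT_n\to\nu_*$. By (a), every other qsd has eigenvalue larger than $\rho$. ∎

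## 5. From exponential rates to quasi-stationarity

This section uses no monotonicity. Splitting off the lazy steps is a classical device for ratio limit theorems; compare [KO, Ke]. Here it gives an $\ell^1$ estimate for an arbitrary initial law.

**Lemma 8.** *Assume (L). If $s_n(\mu)^{1/n}\to a$, then*
$$|(\mu T_n)K-a\,\mu T_n|\to0.$$
*In particular $s_{n+1}(\mu)/s_n(\mu)\to a$.*

*Proof.* Write $K=\delta I+L$ with $\delta>0$ and $L\ge0$, and put $s_n=s_n(\mu)$. Then $a\ge\delta$, and
$$\mu K^n=\sum_{k=0}^n\binom nk\delta^{n-k}\mu L^k.$$
Let $k$ be random with law $\binom nk\delta^{n-k}|\mu L^k|/s_n$. Put $t=(n-k)/n$ and $t_0=\delta/a\le1$. For $1\le j\le n$,
$$\binom{n-j}k\Big/\binom nk\ge(t-j/n)_+^{\,j},\qquad \binom{n+j}k\Big/\binom nk\ge(t+j/n)^{-j}.$$
Hence
$$\frac{s_{n-j}}{s_n}\ge\delta^{-j}E\big[(t-j/n)_+^{\,j}\big],\qquad \frac{s_{n+j}}{s_n}\ge\delta^{j}E\big[(t+j/n)^{-j}\big].$$

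Fix $0<\varepsilon<t_0/2$ and take $j=\lfloor\varepsilon n\rfloor$. By hypothesis $s_{n\pm j}/s_n=a^{\pm j}e^{o(n)}$. Therefore
$$P(t\ge t_0+2\varepsilon)\le e^{o(n)}\Big(\frac{t_0}{t_0+\varepsilon}\Big)^j,\qquad P(t\le t_0-2\varepsilon)\le e^{o(n)}\Big(\frac{t_0-\varepsilon}{t_0}\Big)^j.$$
Both bounds tend to zero, so the bounded variable $t$ tends to $t_0$ in probability. Since $\binom{n-1}k=t\binom nk$,
$$|\mu K^n-a\mu K^{n-1}|\le s_n\,E|1-t/t_0|=o(s_n).$$
Divide by $s_{n-1}\ge s_n$. ∎

The next lemma combines Lemma 8 with standard tightness and Green function arguments; compare [FKMP, BJ]. We do not claim part (a) as new.

**Lemma 9.** *Let $S=\mathbb N$, and assume (R) and $\theta<1$.*

**(a)** *There is a qsd with eigenvalue $a$ for every $a\in(\theta,1)$.*

**(b)** *If (L) holds and $s_n(\mu)^{1/n}\to a<1$, then $(\mu T_n)$ is tight, and all its limit points are qsds with eigenvalue $a$.*

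*Proof.* Suppose probabilities $\pi_i$ satisfy $|\pi_iK-a\pi_i|\to0$ with $a<1$. Then $P_{\pi_i}(\tau>k)\to a^k$ for each $k$. By (R), $P_x(\tau>k)\ge1/2$ outside a finite set $F_k$. So $\limsup_i\pi_i(F_k^c)\le2a^k$. Thus $(\pi_i)$ is tight, and its limit points are $a$-invariant probabilities.

With Lemma 8 this proves (b). For (a), put
$$Z_x=\sum_{n\ge0}a^{-n}P_x(\tau>n)<\infty,\qquad \pi_x=Z_x^{-1}\sum_{n\ge0}a^{-n}K^n(x,\cdot).$$
Then $\pi_xK-a\pi_x=-a\delta_x/Z_x$, and $Z_x\to\infty$ by (R). ∎

## 6. Proof of Theorem 2 and Theorem 1(c)

The necessity statements in Theorem 2 follow from (1). Write $s_n=s_n(\mu)$, $\mu_n=\mu T_n$ and $p_n=\mu_n(1)$.

**A lower bound.** Assume $s_{n+1}/s_n\to\rho$. Summing (P) against $\mu$ gives, for fixed $j$ and as $m\to\infty$,
$$\mu_{m+j}(y)\ge\frac{s_m}{s_{m+j}}\frac{u_{m+j}}{u_m}\,p_mg_j(y)=(1+o(1))\,p_mg_j(y).\tag{6}$$
Let $\alpha=\liminf p_n$, and choose $n_i\to\infty$ with $p_{n_i}\to\alpha$. From (6), first for general $y$ and then for $y=1$, we get
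$$\liminf_n\mu_n(y)\ge\alpha g(y),\qquad \lim_i p_{n_i-j}=\alpha\quad\text{for each }j\ge0.\tag{7}$$
When $|g|<\infty$, it suffices to prove $\alpha|g|\ge1$. Indeed, then $\liminf\mu_n\ge\nu_*$ pointwise, and (S) gives $\mu_n\to\nu_*$.

**Proof of (a).** By tightness choose a finite set $D$ with $\mu_n(D)\ge1-\varepsilon$ for all $n$. Since $K(1,1)>0$, there is $k$ with $K^k(y,1)>0$ for all $y\in D$. We have
$$\sum_y\mu_{n_i-k}(y)K^k(y,1)=\frac{s_{n_i}}{s_{n_i-k}}p_{n_i}\longrightarrow\rho^k\alpha=\sum_y\alpha g(y)K^k(y,1).$$
By (7) and (S), $\mu_{n_i-k}\to\alpha g$ on $D$. So $\alpha|g|\ge1-\varepsilon$ for every $\varepsilon>0$.

**Proof of (b).** We may assume $1\in F$. Define
$$W(y)=\sum_{j\ge0}\beta^{-j}K^j(y,1),\qquad\text{so that}\qquad g(W)=\sum_{j\ge0}(\rho/\beta)^j<\infty.$$
We claim that $W\ge c:=\min_FW>0$ everywhere.

Let $\bar P$ be the law of the chain with stochastic kernel $K(x,y)/K\mathbf 1(x)$, and let $\sigma$ be the hitting time of $F$. A path of length $j$ that avoids $F$ before time $j$ has $K$-weight at least $\beta^j$ times its $\bar P$-probability. Hence
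$$P_y(\tau>j)\ge\beta^j\bar P_y(\sigma\ge j).$$
As $\beta>\theta$, this forces $\bar P_y(\sigma<\infty)=1$. Decomposing at $\sigma$ now gives $W(y)\ge\bar E_y[W(X_\sigma)]\ge c$, as claimed. In particular $|g|\le g(W)/c<\infty$.

Suppose $s_{n+1}/s_n\to\rho$. We have
$$\mu_n(W)=\sum_{j\ge0}\beta^{-j}\frac{s_{n+j}}{s_n}p_{n+j}.$$
Fix $\beta'\in(\rho,\beta)$. For large $n$ the $j$-th term is at most $(\beta'/\beta)^j$. Take $n=n_i-k$, and use (7) for $j\le k$ and $p_{n+j}\le1$ for $j>k$. This gives
$$\limsup_i\mu_{n_i-k}(W)\le\alpha g(W)+\sum_{j>k}(\rho/\beta)^j.$$
On the other hand, Fatou's lemma for $W-c\ge0$, together with (7), gives
$$\liminf_n\mu_n(W)\ge c+\alpha g(W-c)=\alpha g(W)+c(1-\alpha|g|).$$
Letting $k\to\infty$ yields $\alpha|g|\ge1$, as required.

Now suppose instead that $\mu(h)<\infty$. Since $K^{n+j}(x,1)\le h(x)u_{n+j}\le h(x)\rho^ju_n$,
$$\frac{K^n\mathbf 1(x)}{u_n}\le\frac{K^nW(x)}{c\,u_n}\le\frac{h(x)}{c(1-\rho/\beta)}.$$
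Dominated convergence in (5) gives $\mu K^n/u_n\to\mu(h)g$ in $\ell^1$. Hence $\mu T_n\to\nu_*$.

**Proof of (c).** By irreducibility, $\liminf s_n^{1/n}\ge\rho$. So the hypothesis gives $s_n^{1/n}\to\rho$. Apply Lemma 8 and part (b). ∎

**Proof of Theorem 1(c).** Let $\nu$ be a qsd with eigenvalue $a$. Under (B), (C) and (I), [FR, Theorem 1(iii)] gives $\delta_1T_n\preceq\nu$. Hence $\delta_1T_n(1)\ge\nu(1)>0$, and $|g|<\infty$.

Now suppose $K\mathbf 1(x)\to\sup K\mathbf 1$. If $K\mathbf 1$ is constant, then $K/a$ is stochastic and positive recurrent. So $\rho=a$, and $g$ is a multiple of $\nu$. Otherwise $a=\nu(K\mathbf 1)<\sup K\mathbf 1$. Also $\theta\le a$, since $\nu(1)P_1(\tau>n)\le a^n$. So (V) holds and Theorem 2(b) applies. ∎

## 7. Proof of Theorem 3

Lemma 7 gives (P). In Steps 1–4, invariant measures are normalized by $\nu(1)=1$. To an $a$-invariant measure $\nu$ associate the reversed kernel
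$$R_\nu(y,x)=\frac{\nu(x)K(x,y)}{a\nu(y)}.$$
It is stochastic, irreducible and lazy. The map $f\mapsto f\nu$ is a bijection from its positive harmonic functions to the (unnormalized) $a$-invariant measures.

Call $\nu$ *extremal* if every $a$-invariant measure below it is a multiple of it. In that case all bounded $R_\nu$-harmonic functions are constant.

We use the Martin representation theorem [Wo, Chapter 7]: every positive harmonic function of an irreducible countable Markov chain is a mixture of minimal ones. (In the recurrent case such functions are constant.) Hence every $a$-invariant measure is a mixture of extremal $a$-invariant measures.

**Step 1: an extremal measure is a limit of bridges.** Let $\nu$ be extremal and $R=R_\nu$. Write $R=\varepsilon I+(1-\varepsilon)R'$ with $R'$ stochastic and $0<\varepsilon<1$. The binomial laws with parameters $(n,\varepsilon)$ and $(n+1,\varepsilon)$ are at distance $o(1)$ in $\ell^1$. Therefore
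$$\sup_y|R^{n+1}(y,\cdot)-R^n(y,\cdot)|\to0.\tag{8}$$

Fix $w$. The nonincreasing sequence $|R^n(w,\cdot)-R^n(1,\cdot)|$ equals $\varphi_n(w)-\varphi_n(1)$, where $\varphi_n=R^nf_n$ for some $f_n$ with values in $[-1,1]$. By (8), every pointwise subsequential limit of $\varphi_n$ is bounded and harmonic, hence constant. So this sequence tends to $0$.

It follows that the function
$$x\mapsto\sum_{w\ge1}2^{-w}\sum_{j=0}^{1}\Big|\frac{R^{n-j}(w,x)}{R^n(1,x)}-1\Big|$$
has mean $o(1)$ under $R^n(1,\cdot)$. Choose $x_n$ in the support of $R^n(1,\cdot)$ at which it is at most its mean. Then $R^{n-j}(w,x_n)/R^n(1,x_n)\to1$ for every $w$ and for $j=0,1$.

For fixed $y$, the bridge $B_n(x_n,y)$ is thus defined for large $n$. Under it, the probability that $X_{n-1}=w$ is
$$\frac{K^{n-1}(x_n,w)K(w,y)}{K^n(x_n,y)}=R(y,w)\frac{R^{n-1}(w,x_n)}{R^n(y,x_n)}\longrightarrow R(y,w).\tag{9}$$
The limit is a probability in $w$, so the convergence holds in $\ell^1$.

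**Step 2: comparison.** Let $\nu,\nu'$ be extremal $a$-invariant measures, with sequences $x_n,x'_n$ as in Step 1. Exchanging them if necessary, we have $x_n\le x_n'$ for infinitely many $n$. Lemma 7 and (9) give
$$R_\nu(y,\cdot)\preceq R_{\nu'}(y',\cdot)\qquad\text{for all }y\le y'.\tag{10}$$
Taking $\nu'=\nu$ shows that $R_\nu$ is stochastically monotone.

**Step 3: uniqueness.** Iterating (10) gives $R_\nu^n(y,1)\ge R_{\nu'}^n(y,1)$. This reads
$$\frac{K^n(1,y)}{a^n\nu(y)}\ge\frac{K^n(1,y)}{a^n\nu'(y)},$$
so $\nu\le\nu'$. The difference is a nonnegative solution of $\eta K=a\eta$ that vanishes at $1$, so it is zero. Thus there is at most one normalized extremal measure for each $a$. By the representation theorem, there is at most one normalized $a$-invariant measure, and it is extremal.

**Step 4: ordering.** Let $\nu'$ be $a'$-invariant, let $R=R_{\nu'}$, and let $\rho\le a<a'$. By Steps 2 and 3, $R$ is monotone. We construct a nonincreasing $f$ with $f(1)=1$ such that $f\nu'$ is $a$-invariant.

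If $a=\rho$, take $f=g/\nu'$. It is the limit of the nonincreasing functions
$$g_n(y)/\nu'(y)=R^n(y,1)/R^n(1,1).$$

If $a>\rho$, put $\lambda=a'/a>1$ and
$$f_M(y)=\sum_{n\ge0}\lambda^nR^n(y,[1,M])=\sum_{w\le M}\frac{\nu'(w)}{\nu'(y)}\sum_{n\ge0}a^{-n}K^n(w,y).$$
This is finite by Theorem 1(a), and nonincreasing in $y$. Moreover $\lambda Rf_M=f_M-\mathbf 1_{[1,M]}$, and $f_M(1)\to\infty$ as $M\to\infty$. Let $f$ be a pointwise subsequential limit of $f_M/f_M(1)$, which takes values in $[0,1]$. Bounded convergence gives $\lambda Rf=f$, so $f\nu'$ is $a$-invariant.

If $\nu'$ is summable, so is $f\nu'\le\nu'$. Together with Step 3 and Theorem 1, this proves (a).

**Step 5: domains of attraction.** Conditions (R) and $\theta<1$ imply (V). So $\nu_*$ exists, and $\theta=\rho$ by (1). Lemma 9(a) gives $A\supset[\rho,1)$. A qsd with eigenvalue $1$ would force $K$ to be stochastic, contrary to $\theta<1$. Hence $A=[\rho,1)$.

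If $\mu T_n\to\nu_a$, then $s_n(\mu)^{1/n}\to a$ by (1). The converse follows from Lemma 9(b) and uniqueness. ∎

The idea of combining uniqueness with the tail of $\tau$ appears for diffusions in [Ya]. Lemma 8 is what makes the exponential rate alone sufficient.

## 8. Proof of Theorem 4

**Reduction to Theorem 3.** Let $(K_t)$ be the killed semigroup and $K=K_1$. All entries of $K$ are positive. Since the rates are bounded, (L) and (R) hold. By Karlin and McGregor [KM],
$$K(x,y)K(x',y')\ge K(x,y')K(x',y)\qquad(x\le x',\ y\le y').$$
So the laws in (B) increase in the likelihood ratio order, and (B) holds.

Let $s\in[r_0,1)$ and $0<\lambda<\Lambda(s)$. Choose $M$ such that $b_x(1/s-1)+d_x(s-1)\le-\lambda$ for $x>M$. Then $e^{\lambda t}s^{-X_t}$ is a supermartingale up to the hitting time $\sigma$ of $[1,M]$. Hence
$$E_x[e^{\lambda\sigma}]\le s^{-x}.\tag{11}$$
The number of excursions from $[1,M]$ before absorption has a geometric tail, and the total time spent in $[1,M]$ has an exponential tail. With (11), this shows that $\tau$ has an exponential moment. So $\theta<1$.

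Theorem 3 now applies, and $e^{-\lambda_*}=\rho<1$. If $\nu$ is a qsd for $K$, then $\nu K_t$ is proportional to $\nu$ by uniqueness. Thus $K$ and $(K_t)$ have the same qsds. Convergence along integer times implies convergence along real times, since for $t\le1$ the operator $K_t$ is an $\ell^1$ contraction and $|\nu K_t|\ge|\nu K|$.

It remains to decide when $t^{-1}\log P_\mu(\tau>t)\to-\Lambda(r)$.

**A lower estimate.** Put $v(r)=dr-b/r$. This function is increasing and $v(r_0)=0$. We claim that for $r\in(r_0,1)$,
$$P_x(\tau>t)\ge r^{-x}e^{-\Lambda(r)t+o(t)},\qquad x=\lceil v(r)t\rceil.\tag{12}$$

Take $s\in(r_0,r)$. Take $b'<b$ and $d'>d$ so close to $b,d$ that $v':=d's-b'/s<v(r)$. Above some level $M$ we have $b_y\ge b'$ and $d_y\le d'$. So $X$ can be coupled to stay above a walk $Y$ with rates $b',d'$, also started at $x$, until $Y$ reaches $M$.

Change the rates of $Y$ to $b'/s$ and $d's$. On $[0,t]$, the density of the old law with respect to the new one is
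$$s^{Y_t-x}\exp\{-(b'+d'-d's-b'/s)t\}.$$
Under the new law, with probability tending to one, $Y$ stays above $M$ on $[0,t]$ and $Y_t-x=-v't+o(t)$. This gives a lower bound on the exponential rate of $P_x(\tau>t)$. Letting $(b',d')\to(b,d)$ and then $s\to r$ proves (12).

The probability of reaching $x$ from $1$ is at least $c^x$ for some $c>0$. Letting $r\downarrow r_0$ in (12) therefore shows that $\lambda_*\le\Lambda(r_0)$. So $r_*$ is well defined.

**An upper estimate.** If $s\in[r_*,1)$ and $0<\lambda<\Lambda(s)$, then $\lambda<\lambda_*$. So $E_y[e^{\lambda\tau}]<\infty$ for every $y$. By (11), the strong Markov property and Markov's inequality, $P_x(\tau>t)\le Cs^{-x}e^{-\lambda t}$ with $C$ independent of $x$ and $t$. Hence
$$P_x(\tau>t)\le s^{-x}e^{-\Lambda(s)t+o(t)}\qquad\text{uniformly in }x.\tag{13}$$

**The upper exponential rate.** Let $\gamma=\limsup G(x)^{1/x}$. Since $P_x(\tau>t)$ is nondecreasing in $x$, (12) gives
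$$P_\mu(\tau>t)\ge G(x)\,r^{-x}e^{-\Lambda(r)t+o(t)},\qquad x=\lceil v(r)t\rceil.\tag{14}$$
We always have $\liminf t^{-1}\log P_\mu(\tau>t)\ge-\lambda_*$. In the other direction, (13) can be summed against $\mu$ whenever $s>\gamma$. Together these three facts give
$$\limsup_{t\to\infty} t^{-1}\log P_\mu(\tau>t)=-\Lambda(\max(\gamma,r_*)).\tag{15}$$
This proves the assertion about $\nu^{(r_*)}$. With (14), it also shows that $G(x)^{1/x}\to r\in(r_*,1)$ implies attraction to $\nu^{(r)}$.

**Necessity for $r>r_*$.** Suppose $t^{-1}\log P_\mu(\tau>t)\to-\Lambda(r)$ with $r\in(r_*,1)$. By (15), $\gamma=r$. Put $v=v(r)$ and fix $0<\varepsilon<v$.

In the sum $\sum_x\mu(x)P_x(\tau>t)$, consider two ranges:

* $x\le wt$, with $w=v-\varepsilon$, where we use (13) with $s$ slightly smaller than $r$;
* $x\ge wt$, with $w=v+\varepsilon$, where we use (13) with $s$ slightly larger than $r$.

Since $\mu(x)\le r^xe^{o(x)}$, each range contributes at most $e^{t\psi(s)+o(t)}$, where
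$$\psi(s)=w\log(r/s)-\Lambda(s),\qquad \psi(r)=-\Lambda(r),\qquad \psi'(r)=(v-w)/r.$$
In both cases $\psi(s)<-\Lambda(r)$, so both ranges are negligible. Bounding the remaining range by (13) with $s=r$, we obtain
$$e^{-\Lambda(r)t+o(t)}\le G((v-\varepsilon)t)\,r^{-(v+\varepsilon)t}e^{-\Lambda(r)t+o(t)}.$$
Thus $\liminf G(x)^{1/x}\ge r^{(v+\varepsilon)/(v-\varepsilon)}$. Letting $\varepsilon\to0$ gives $G(x)^{1/x}\to r$.

Every limiting probability is a qsd by (1), so no other limit is possible. ∎

## 9. The role of the hypotheses

### Condition (B) cannot be dropped

**Proposition 10.** *There is an irreducible chain on $\mathbb N$, killed only from state $1$, that satisfies (C), (I) and (R) and has qsds, but for which $\delta_1T_n$ does not converge.*

*Proof.* For $n\ge1$ put
$$\varepsilon_n=\frac{2+(-1)^n}{20\,n^2\,6^{n}},\qquad w_n=1-\varepsilon_1-\dots-\varepsilon_n,$$
and let $w_0=1$ and $D(z)=\sum_{n\ge1}\varepsilon_nz^n$. Since $\varepsilon_{n+1}\le\varepsilon_n/2$ and $w_n>1/2$, the ratios $w_n/w_{n-1}$ increase strictly to $1$. Let $\xi_1,\xi_2,\dots$ be independent, with values in $\mathbb N$ and $P(\xi_i\le n)=w_n/w_{n-1}$.

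The chain $Y_{n+1}=\max(Y_n-1,\xi_{n+1})$ is stochastically monotone, and $P_1(Y_n=1)=w_n$. Let $K$ be its transition matrix with the first row multiplied by $c=1/12$. Conditions (C) and (R) are immediate. Condition (I) follows by setting the coordinates of a path to $1$ from left to right.

We have $\sum w_nz^n=(1-D)/(1-z)$. So the first return time of $Y$ to $1$ has generating function $(z-D)/(1-D)$. For $K$ this function is multiplied by $c$, which gives
$$\sum_nu_nz^n=(1-D)H,\qquad H(z):=\frac1{1-cz-(1-c)D(z)}.$$
With $s_n=P_1(\tau>n)$ we have $s_n-s_{n+1}=(1-c)u_n$. It follows that
$$\sum_ns_nz^n=1+czH(z).$$

On $|z|\le6$ we have $|D|<1/4$, so $4/7\le|H|\le4$. Hence $\theta\le1/6$, and qsds exist by Lemma 9(a).

As $t\uparrow1$,
$$D'(6t)\sim\tfrac1{60}\log\tfrac1{1-t},\qquad D'(-6t)\sim-\tfrac1{120}\log\tfrac1{1-t}.$$
Since $H'=H^2\,(c+(1-c)D')$, the radius of convergence of $H$ is $6$, and
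$$H'(6t)\to\infty,\qquad \liminf_{t\uparrow1}\frac{|H'(-6t)|}{H'(6t)}>0.\tag{16}$$

Suppose $\delta_1T_n$ converges. By (1), $s_{n+1}/s_n$ converges, necessarily to $1/6$. Write $H'(6t)=\sum e_nt^n$. Then $e_n>0$ and $e_{n+1}/e_n\to1$. Consequently
$$(1+t)\,|H'(-6t)|\le e_0+\sum_{n\ge1}|e_n-e_{n-1}|\,t^n=o(H'(6t)),$$
contradicting (16). ∎

### Condition (C) does not follow from (B) and (I)

Bridges are unchanged when $K(x,y)$ is replaced by $cK(x,y)\phi(y)/\phi(x)$, but (C) can be destroyed. On $\{0,1\}^2$ take
$$K(x,y)=c\,2^{-|x-y|}\phi(y)/\phi(x),$$
where $\phi=1$ at $(0,1)$ and $(1,0)$, $\phi=\varepsilon$ elsewhere, and $c$ is small. Condition (I) is clear. Condition (B) holds because the bridges are products of monotone two-state bridges.

As $\varepsilon\to0$, the conditioned one-step probability of the increasing set $\{y_2=1\}$ tends to $1/2$ from $(0,0)$ and to $1/5$ from $(1,0)$. So (C) fails for small $\varepsilon$.

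### Laziness is needed in Theorem 3

The time-one skeleton of a subcritical linear birth–death process satisfies every hypothesis of Theorem 3 except (L). It is a subcritical Galton–Watson process. By Maillard's classification [Ma], it has infinitely many qsds for each eigenvalue in $(\rho,1)$.

### What is not proved

Under (B), (I) and $K(1,1)>0$, Theorem 1 shows that the Yaglom limit exists exactly when there is a qsd with eigenvalue $\rho$. We have shown that an arbitrary qsd suffices under the conditions of Theorem 1(c) or Theorem 3. We do not know whether it always suffices.
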